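\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{A short construction of simple complete Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jech and Shelah that each regular
uncountable cardinal $\kappa$ is the number of generators of a simple complete
Boolean algebra. One fusion argument yields both minimality and rigidity.
\end{abstract}

\maketitle

\section{Introduction}

An atomless complete Boolean algebra $B$ is called \emph{simple} when its only
atomless complete subalgebra is $B$ itself. McAloon \cite{Mc} showed that this
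amounts to two properties: $B$ is \emph{rigid}, having no automorphism but the
identity, and $B$ is \emph{minimal}, in the sense that its generic extensions
are minimal over the ground model.

The first examples needed $V=L$. One comes from Jensen's definable real of
minimal degree \cite{Jen}, and Jech \cite{J} built one of each regular
uncountable cardinality that is not weakly compact. In ZFC, minimal algebras
are provided by Sacks forcing \cite{Sa} and by Kanamori's version of it for
uncountable cardinals \cite{Ka}, but these are not rigid. Jech and Shelah
obtained a countably generated simple algebra in ZFC in \cite{JS1}, and in
\cite{JS2} they proved the following theorem.

\begin{main}
For each regular uncountable cardinal $\kappa$ there is a forcing notion $P$
with these properties, where $G$ denotes a $P$-generic filter over $V$:
\begin{enumerate}
\item $P$ adds a new subset of $\kappa$, but no new bounded subset of $\kappa$;
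\item if $X\in V[G]$ and $X\notin V$, then $G\in V[X]$;
\item the complete Boolean algebra $B(P)$ is rigid.
\end{enumerate}
Moreover, $B(P)$ is simple and has $\kappa$ generators.
\end{main}

The proof in \cite{JS2}, the only earlier one known to us, runs three fusion
constructions. The first gives minimality. The other two, which are most of the
work, show that the $\xi$th bit of the generic branch decides whether every
function $\kappa\to2$ can be predicted from its initial segments at almost all
points of a stationary set $S_\xi$.

We need only the first construction. With no extra effort, it shows that
\emph{the first $\alpha$ bits of a new function $\kappa\to2$ are computed, by a
map in $V$, from the first $\alpha$ bits of the generic branch, for every
$\alpha<\kappa$.} Hence two generic branches that give the same extension
compute each other level by level. If one of them vanishes on a set of levels,
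the other is predictable at all those levels, and for our forcing this is
impossible unless the branches coincide. This remark replaces both rigidity
constructions of \cite{JS2}. No club in the extension has to be handled, and no
separate theory of amalgamations and fusion sequences is needed.

Several ingredients are borrowed. The idea that the $\xi$th bit should govern
splitting on $S_\xi$ is that of \cite{JS2}, and a master tree is used in
\cite{JS1}. The minimality argument is that of Sacks, and the statement in
italics is a sharp form of the familiar continuous reading of names. Tree
forcings in which splitting is prescribed branch by branch, modulo a filter,
appear in the work of Ros{\l}anowski and Shelah; see \cite[\S3]{RS}. Besides
the basic theory of forcing, we use only Fodor's lemma and Solovay's theorem
\cite{So} that $\kappa$ is the union of $\kappa$ disjoint stationary sets.

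\section{Forcing with subtrees of a master tree}

Fix a regular uncountable cardinal $\kappa$. Let $\Seq$ be the set of binary
sequences of length less than $\kappa$, and write $\lh(s)$ for the length of
$s$.

\begin{definition}
(a) A \emph{tree} is a nonempty set $p\subseteq\Seq$ that is closed under
initial segments and under unions of chains of size less than $\kappa$, and has
no maximal node. A \emph{branch} of $p$ is a function $b:\kappa\to2$ with
$b\res\alpha\in p$ for all $\alpha<\kappa$. Every node of a tree lies on a
branch.

(b) A node $s$ \emph{splits} in $p$ if both of its immediate successors
$s\cat0$, $s\cat1$ are in $p$. It is a \emph{stem} of $p$ if it is the only node
of $p$ of length $\lh(s)$; it is then a stem of every tree included in $p$. For
$s\in p$, let $p_s$ be the tree of all nodes of $p$ comparable with $s$.
\end{definition}

In this section $T$ is any tree such that
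\begin{equation}\tag{$*$}
\{\delta<\kappa: b\res\delta\text{ splits in }T\}\text{ is stationary, for
every branch $b$ of $T$.}
\end{equation}
The conditions are the subtrees that split almost everywhere that $T$ does.

\begin{definition}\label{P}
For a tree $p\subseteq T$ and a branch $b$ of $p$, let
\[
N(p,b)=\{\delta<\kappa:\text{some immediate successor of $b\res\delta$ is in }
T\setminus p\}.
\]
Let $P$ be the set of trees $p\subseteq T$ such that $N(p,b)$ is nonstationary
for every branch $b$ of $p$, ordered by inclusion. (This definition is made in
$V$, and refers only to branches in $V$.)
\end{definition}

Clearly $T\in P$. If $s\in p\in P$ then $p_s\in P$, because
$N(p_s,b)\subseteq N(p,b)\cup\lh(s)$. By $(*)$, every condition has a splitting
node.

\begin{lemma}\label{closed}
If $0<\gamma<\kappa$ and $\langle p_\alpha:\alpha<\gamma\rangle$ is decreasing
in $P$, then $p=\bigcap_{\alpha<\gamma}p_\alpha$ is in $P$.
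\end{lemma}

\begin{proof}
If $s$ were maximal in $p$, then some single $p_\alpha$ would omit both $s\cat0$
and $s\cat1$, which is impossible. So $p$ is a tree. For each branch $b$ of $p$,
the set $N(p,b)=\bigcup_{\alpha<\gamma}N(p_\alpha,b)$ is nonstationary.
\end{proof}

Let $G$ be $P$-generic over $V$. For each $\alpha<\kappa$, the conditions with a
stem of length $\alpha$ are dense. So the union of the stems of members of $G$
is a function $g:\kappa\to2$, the \emph{generic branch}; let $\dot g$ be its
name. If $p\in G$, then some $r\le p$ in $G$ has stem $g\res\alpha$, and
therefore
\[
g\res\alpha\in p\quad\text{and}\quad p_{g\res\alpha}\in G
\qquad(\alpha<\kappa).
\]

\begin{lemma}\label{branch}
If $U\in V$ and $g\res\alpha\in U$ for all $\alpha<\kappa$, then $p\subseteq U$
for some $p\in G$. Consequently $g\notin V$, and
$G=\{p\in P: g\text{ is a branch of }p\}$.
\end{lemma}

\begin{proof}
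Let $p\in G$ force the hypothesis. For $s\in p$, the condition $p_s$ forces
$s\subset\dot g$, so $s\in U$. If $g$ were in $V$, taking
$U=\{g\res\alpha:\alpha<\kappa\}$ would give a condition with no splitting node.
For the last assertion, take $U$ to be a condition of which $g$ is a branch.
\end{proof}

The next lemma is the only fusion argument in the paper.

\begin{lemma}\label{fusion}
Let $\lambda\ge\kappa$ be an ordinal, and let $p$ force that
$\dot x:\lambda\to2$ and $\dot x\notin V$. Then there is $q\le p$ such that for
all $s\in q$:
\begin{enumerate}
\item[(i)] $q_s$ decides $\dot x(\alpha)$ for every $\alpha<\lh(s)$;
\item[(ii)] if $s$ splits in $q$, then for some $\gamma_s<\lambda$ the
conditions $q_{s\cat0}$ and $q_{s\cat1}$ force different values for
$\dot x(\gamma_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on length we choose the nodes $s$ of $q$, together with conditions
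$r(s)$ with stem $s$, so that $r(t)\le r(s)$ whenever $s\subseteq t$. We start
with $\emptyset\in q$ and $r(\emptyset)=p$.

Suppose that $s\in q$ has length $\delta$. Put into $q$ exactly those immediate
successors of $s$ that are in $r(s)$. If there is only one, $t$, choose
$r(t)\le r(s)$ deciding $\dot x(\delta)$. If there are two, use
$\dot x\notin V$ to find $\gamma_s$ such that $r(s)_{s\cat0}$ does not decide
$\dot x(\gamma_s)$. Choose $r(s\cat1)\le r(s)_{s\cat1}$ deciding
$\dot x(\gamma_s)$, and then $r(s\cat0)\le r(s)_{s\cat0}$ forcing the other
value, in such a way that both also decide $\dot x(\delta)$.

If $s$ has limit length $\delta$ and all its proper initial segments are in $q$,
put $s$ into $q$ and let $r(s)=\bigcap_{\alpha<\delta}r(s\res\alpha)$. This is a
condition by Lemma~\ref{closed}. Each $s\res\alpha$ is a stem of it, and hence
so is $s$.

The set $q$ is a tree. For $s\in q$ we have $q_s\subseteq r(s)$, since
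$t\in r(t)\subseteq r(s)$ for every $t\supseteq s$ in $q$. In particular
$q\subseteq p$, and (i) and (ii) follow once we know that $q\in P$.

Let $b$ be a branch of $q$. For each $\alpha<\kappa$ it is a branch of
$r(b\res\alpha)$, so $N_\alpha=N(r(b\res\alpha),b)$ is nonstationary. Let
$\delta\in N(q,b)$ be a limit ordinal. Some immediate successor of $b\res\delta$
in $T$ is missing from $q$, hence from $r(b\res\delta)$, hence from
$r(b\res\alpha)$ for some $\alpha<\delta$. Thus
$\delta\in\bigcup_{\alpha<\delta}N_\alpha$. By Fodor's lemma, $N(q,b)$ is
nonstationary.
\end{proof}

\begin{theorem}\label{minimal}
Let $G$ be $P$-generic over $V$, with generic branch $g$.
\begin{enumerate}
\item[(a)] $V[G]=V[g]\ne V$, and every bounded subset of $\kappa$ in $V[G]$ is
in $V$.
\item[(b)] If $X\in V[G]\setminus V$, then $G$ belongs to every transitive model
$M\supseteq V$ of ZF with $X\in M$. In particular, $G\in V[X]$.
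\item[(c)] If $x:\kappa\to2$ is in $V[G]\setminus V$, then there is
$F:\Seq\to\Seq$ in $V$ such that $x\res\alpha=F(g\res\alpha)$ for all
$\alpha<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This follows from Lemmas~\ref{closed} and~\ref{branch}.

(b) In the transitive closure of $\{X\}$, take a set $Y\notin V$ of least rank.
Then $Y\in M$ and $Y\subseteq V$, so $Y$ is included in the range of a function
$e\in V$ whose domain is an ordinal $\lambda\ge\kappa$. The characteristic
function $x:\lambda\to2$ of $e^{-1}[Y]$ is in $M\cap V[G]$ and not in $V$. Let
$\dot x$ be a name for it. By genericity, some $q\in G$ satisfies the conclusion
of Lemma~\ref{fusion}.

Now $M$ recovers $g$ by recursion, from $x$ and data in $V$. Suppose that
$s=g\res\alpha$ is known. If $s$ does not split in $q$, then $g\res(\alpha+1)$
is its only immediate successor in $q$. If it splits, then $g(\alpha)$ is the
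unique $i$ such that the value which $q_{s\cat i}$ forces for $\dot x(\gamma_s)$
is $x(\gamma_s)$. So $g\in M$, and $G\in M$ by Lemma~\ref{branch}.

(c) Take $q\in G$ as in Lemma~\ref{fusion} for a name $\dot x$ of $x$. For
$s\in q$ let $F(s)$ be the value that $q_s$ forces for $\dot x\res\lh(s)$, and
let $F(s)=\emptyset$ otherwise. This works because $q_{g\res\alpha}\in G$ for
all $\alpha<\kappa$.
\end{proof}

\section{A master tree for which $B(P)$ is rigid}

By Solovay's theorem, fix pairwise disjoint stationary subsets $S$ and $S_\xi$
($\xi<\kappa$) of $\kappa$. Discarding bounded parts, we may assume that
$\min S_\xi>\xi$.

\begin{definition}
Let $T$ be the set of all $s\in\Seq$ such that
\[
s(\delta)\le s(\xi)\quad\text{whenever $\delta\in S_\xi$ and $\delta<\lh(s)$,}
\]
and let $P$ be obtained from $T$ as in Definition~\ref{P}.
\end{definition}

The set $T$ is closed under initial segments and unions of short chains, and
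$s\in T$ implies $s\cat0\in T$. So $T$ is a tree. For each of its branches $b$,
in $V$ or in an extension, and each $\xi<\kappa$:
\begin{itemize}
\item if $b(\xi)=0$, then $b(\delta)=0$ for all $\delta\in S_\xi$;
\item if $b(\xi)=1$, then $b\res\delta$ splits in $T$ for all $\delta\in S_\xi$.
\end{itemize}
Also, $b\res\delta$ splits in $T$ for all $\delta\in S$. Thus $(*)$ holds, and
Theorem~\ref{minimal} gives parts (1) and (2) of the Main Theorem.

\begin{lemma}\label{unique}
If $G$ and $H$ are $P$-generic over $V$ and $H\in V[G]$, then $H=G$.
\end{lemma}

\begin{proof}
Let $g$ and $h$ be the generic branches. Since $h\notin V$,
Theorem~\ref{minimal}(b) gives $V[H]=V[G]$, so the roles of $G$ and $H$ are
symmetric. Suppose that $G\ne H$. Then $g\ne h$ by Lemma~\ref{branch}, and we
may assume that $g(\xi)=0$ and $h(\xi)=1$ for some $\xi$.

Applying Theorem~\ref{minimal}(c) once to $H$ and once to $G$, we get $E,F\in V$
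with
\[
g\res\alpha=E(h\res\alpha)\quad\text{and}\quad h\res\alpha=F(g\res\alpha)
\qquad(\alpha<\kappa).
\]
As $g$ vanishes on $S_\xi$, it follows that
\[
h\res(\delta+1)=F\bigl(E(h\res\delta)\cat0\bigr)\qquad(\delta\in S_\xi).
\]
So every proper initial segment of $h$ lies in the set $U\in V$ of those
$s\in\Seq$ such that $s(\xi)=1$ if $\xi<\lh(s)$, and
$s\res(\delta+1)=F(E(s\res\delta)\cat0)$ for all $\delta\in S_\xi$ below
$\lh(s)$.

By Lemma~\ref{branch}, $U$ includes a condition $p$. Let $b\in V$ be a branch of
$p$, and let $\delta\in S_\xi$. Since $b(\xi)=1$, the node $b\res\delta$ splits
in $T$. But it has only one immediate successor in $U$. Hence
$S_\xi\subseteq N(p,b)$, contrary to $p\in P$.
\end{proof}

The remaining assertions of the Main Theorem are formal consequences. Simplicity
follows from rigidity and minimality by \cite{Mc}, but the direct argument is
short and we include it.

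\begin{theorem}
The algebra $B=B(P)$ is rigid and simple. It is completely generated by $\kappa$
elements, and not by fewer.
\end{theorem}

\begin{proof}
We identify generic filters on $P$ with generic ultrafilters on $B$. Two
elements of $B$ are equal if they belong to the same generic ultrafilters. Since
$\dot g$ is forced not to be in $V$, the algebra $B$ is atomless.

Let $\pi$ be an automorphism of $B$. For every generic $G$, the ultrafilter
$\pi^{-1}[G]$ is generic and lies in $V[G]$, so it equals $G$ by
Lemma~\ref{unique}. Thus $\pi(u)\in G$ if and only if $u\in G$, and $\pi(u)=u$
for all $u\in B$.

Let $A$ be an atomless complete subalgebra of $B$, and let $u\in B$. Let
$a\in A$ be the Boolean value, for forcing with $A$, of the statement ``$u$
belongs to some ultrafilter on $B$ that is generic over $V$''. If $G$ is generic
on $B$, then $G\cap A$ is generic on $A$, and it is not in $V$ because $A$ is
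atomless. By minimality, $V[G\cap A]=V[G]$. So Lemma~\ref{unique} shows that
$a\in G$ if and only if $u\in G$. Hence $u=a\in A$, and $B$ is simple.

The complete subalgebra generated by the elements $\|\dot g(\xi)=1\|$,
$\xi<\kappa$, is atomless, since an atom of it would force $\dot g\in V$. It is
therefore $B$. Finally, given fewer than $\kappa$ elements of $B$,
Lemma~\ref{closed} yields a condition $p$ that decides them all. The elements
decided by $p$ form a complete subalgebra, which is proper because $B$ is
atomless.
\end{proof}

\end{document}
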